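\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\dv{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp $W^{1,p}$ Estimates in Perforated Domains\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Shen and Wallace on the Dirichlet problem for Laplace's equation in $\R^d$, $d\ge2$, with a periodic array of holes of size $\e\eta$ and spacing $\e$. The theorem determines how the best constants in the $W^{1,p}$ estimates depend on $\e$ and $\eta$, for every $1<p<\infty$. The main step is a comparison, in a single cell, with a barrier that is constant if $d\ge3$ and logarithmic if $d=2$. No large-scale regularity, correctors or exterior problems are needed. All the lower bounds come from one example.

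\medskip
\noindent{\it MR (2020) Subject Classification}: 35B27; 35J05; 35B50.
\end{abstract}

\section{Introduction}

Consider the Dirichlet problem
\begin{equation}\label{DP}
\left\{
\begin{aligned}
-\Delta u&=F+\dv(f) &\quad&\text{in }\omega_{\e,\eta},\\
u&=0 &&\text{on }\partial\omega_{\e,\eta},
\end{aligned}
\right.
\end{equation}
where $\omega_{\e,\eta}$ is obtained from $\R^d$ by removing holes of size $\e\eta$ with spacing $\e$. Write $\|\cdot\|_p$ for the norm of $L^p(\omega_{\e,\eta})$. The problem is to find the order, in $\e,\eta\in(0,1]$, of the best constants in
\begin{equation}\label{ABCD}
\begin{aligned}
\|\nabla u\|_p&\le A_p(\e,\eta)\|f\|_p+B_p(\e,\eta)\|F\|_p,\\
\|u\|_p&\le C_p(\e,\eta)\|f\|_p+D_p(\e,\eta)\|F\|_p .
\end{aligned}
\end{equation}

The geometry is that of \cite{SW}. Let $Y=[-1/2,1/2]^d$. The model hole $T\subset Y$ is the closure of an open set with $C^1$ boundary, such that $Y\setminus T$ is connected and, for some $c_0>0$,
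\begin{equation}\label{geom}
B(0,c_0)\subset T,\qquad \operatorname{dist}(\partial T,\partial Y)\ge c_0 .
\end{equation}
The perforated domain is
\begin{equation}\label{omega}
\omega_{\e,\eta}=\R^d\setminus\bigcup_{k\in\Z^d}\e(k+\eta T).
\end{equation}
We give a new proof of the following two theorems of Shen and Wallace \cite[Theorems 1.1 and 1.2]{SW}.

\begin{thm}\label{main1}
Let $d\ge3$, $1<p<\infty$ and $\e,\eta\in(0,1]$. Given $f\in L^p(\omega_{\e,\eta};\R^d)$ and $F\in L^p(\omega_{\e,\eta})$, exactly one $u\in W_0^{1,p}(\omega_{\e,\eta})$ solves \eqref{DP}. It obeys
\begin{equation}\label{m1}
\|\nabla u\|_p\le
\begin{cases}
C\eta^{-d|\frac12-\frac1p|}\|f\|_p+C\e\eta^{1-\frac d2}\|F\|_p, & 1<p<2,\\
C\eta^{-d|\frac12-\frac1p|}\|f\|_p+C\e\eta^{1-d+\frac dp}\|F\|_p, & 2\le p<\infty,
\end{cases}
\end{equation}
\begin{equation}\label{m2}
\|u\|_p\le
\begin{cases}
C\e\eta^{1-\frac dp}\|f\|_p+C\e^2\eta^{2-d}\|F\|_p, & 1<p<2,\\
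C\e\eta^{1-\frac d2}\|f\|_p+C\e^2\eta^{2-d}\|F\|_p, & 2\le p<\infty,
\end{cases}
\end{equation}
with $C=C(d,p,T)$. Each coefficient is sharp.
\end{thm}

\begin{thm}\label{main2}
Let $d=2$, $1<p<\infty$ and $\e,\eta\in(0,1]$. Given $f\in L^p(\omega_{\e,\eta};\R^2)$ and $F\in L^p(\omega_{\e,\eta})$, exactly one $u\in W_0^{1,p}(\omega_{\e,\eta})$ solves \eqref{DP}. It obeys
\begin{equation}\label{m3}
\|\nabla u\|_p\le
\begin{cases}
C\eta^{1-\frac2p}|\ln(\eta/2)|^{-\frac12}\|f\|_p+C\e|\ln(\eta/2)|^{\frac12}\|F\|_p, & 1<p<2,\\
\|f\|_2+C\e|\ln(\eta/2)|^{\frac12}\|F\|_2, & p=2,\\
C\eta^{\frac2p-1}|\ln(\eta/2)|^{-\frac12}\|f\|_p+C\e\eta^{\frac2p-1}\|F\|_p, & 2<p<\infty,
\end{cases}
\end{equation}
\begin{equation}\label{m4}
\|u\|_p\le
\begin{cases}
C\e\eta^{1-\frac2p}\|f\|_p+C\e^2|\ln(\eta/2)|\,\|F\|_p, & 1<p<2,\\
C\e|\ln(\eta/2)|^{\frac12}\|f\|_p+C\e^2|\ln(\eta/2)|\,\|F\|_p, & 2\le p<\infty,
\end{cases}
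\end{equation}
with $C=C(p,T)$. Each coefficient is sharp.
\end{thm}

Here \emph{sharp} means that any constants for which \eqref{ABCD} holds are at least $c$ times the corresponding coefficients above, with $c=c(d,p,T)>0$.

The case $\eta=1$ goes back to Masmoudi \cite{Masmoudi}. Lu \cite{Lu} identified the threshold $p=d$ for uniform estimates in a ball with one shrinking hole, $d\ge 3$. For general $\eta$, Shen \cite{Shen} proved the sharp bound for $\|u\|_p$ when $p\ge2$, and gradient estimates that lose an arbitrarily small power of $\eta$. He also obtained the lower bounds, by means of a periodic cell problem. Shen and Wallace \cite{SW} removed the loss. Their proof combines large-scale $L^\infty$ and Lipschitz estimates, a real-variable argument, correctors, and a $W^{1,p}$ estimate in one cell.

The closest work to ours is that of Righi and Shen \cite{RS} on bounded, non-periodic domains. They observed in \cite[Remark 2.5]{RS} that for $d\ge3$ the cell estimate, the bound for $\|u\|_p$ and interpolation already give the sharp gradient bound. The inequality derived in that remark also covers $d=2$. Carried over to $\omega_{\e,\eta}$, this is the shortest earlier proof we know. It takes the cell estimate from \cite{SW}, where it rests on the theory of the exterior Dirichlet problem in weighted Sobolev spaces \cite{AGG}. That theory has to be extended from $C^{1,1}$ to $C^1$ boundaries, and one needs the null space of the exterior problem together with the behavior of its elements at infinity.

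We keep the reduction of Righi and Shen, and prove the cell estimate directly. Let $\e=1$ and $p>d$. Subtract from $u$ a solution $v$ of the same equation in the cell \emph{without} the hole, normalized by $v(0)=0$. Morrey's inequality makes $v$ small on the hole. The maximum principle then bounds the harmonic function $h=u-v$ by a multiple of
\begin{equation}\label{psi}
\psi(x)=1\quad\text{if } d\ge3,\qquad\qquad
\psi(x)=\frac{\ln\big(2|x|/(c_0\eta)\big)}{\ln(2/\eta)}\quad\text{if } d=2 .
\end{equation}
Away from the hole it follows that $|\nabla h|$ is at most a multiple of $\psi(x)/|x|$. The $L^p$ norm of this function over $\{|x|>c_0\eta\}$ is precisely the constant that is needed, logarithm included. For the lower bounds we take a bump function as the right-hand side and test the equation with explicit cut-offs, so no cell problem has to be solved.

Apart from textbook facts, the only result we quote is the $W^{1,p}$ estimate in a fixed bounded $C^1$ domain (Theorem \ref{JK} below). It is applied in two domains, neither of which depends on $\e$ or $\eta$. Section \ref{sec-u} contains the known bound for $\|u\|_p$, with its proof. The cell estimate is proved in Section \ref{sec-cell} and the lower bounds in Section \ref{sec-low}. Section \ref{sec-proof} puts these together.

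\section{Global $L^p$ estimates}\label{sec-u}

From here on $\e=1$ and $\omega=\omega_{1,\eta}$; general $\e$ is recovered by scaling at the end. The constants $C,c>0$ depend only on $d$, $p$ and $T$. Put
\begin{equation}\label{sigma}
\sigma=\begin{cases}\eta^{1-\frac d2}, & d\ge3,\\ |\ln(\eta/2)|^{\frac12}, & d=2,\end{cases}
\qquad\qquad
\Lambda_p=\sigma^{-1}\eta^{1-d+\frac dp},
\end{equation}
and note that $\sigma\ge(\ln2)^{1/2}$. Functions on $\omega$ are extended by zero to the holes. We use the standard fact that, if $\Omega$ is an open set with $C^1$ boundary, then $W_0^{1,p}(\Omega)$ consists of the functions whose zero extension lies in $W^{1,p}(\R^d)$ \cite[Theorem 5.29]{AF}.

The results of this section and their proofs are those of \cite[Lemma 2.1 and Theorem 3.3]{Shen}. The choice of test function is due to Moser \cite{Moser} and was used for $\eta=1$ in \cite{Masmoudi}.

\begin{lemma}\label{Poincare}
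Every $w\in W_0^{1,2}(\omega)$ satisfies $\|w\|_2\le C\sigma\|\nabla w\|_2$.
\end{lemma}

\begin{proof}
We may assume $w\in C_0^\infty(\omega)$. For a unit vector $\theta$, define $R(\theta)>0$ by $R(\theta)\theta\in\partial Y$. Since $w=0$ on $B(0,c_0\eta)$, the Cauchy inequality gives, for $0<r<R(\theta)$,
\[
|w(r\theta)|^2\le\int_{c_0\eta}^{\sqrt d}s^{1-d}\,ds\int_0^{R(\theta)}|\nabla w(s\theta)|^2s^{d-1}\,ds .
\]
The first integral is at most $C\sigma^2$. Multiplying by $r^{d-1}$ and integrating in $r$ and $\theta$, we get $\int_Y|w|^2\le C\sigma^2\int_Y|\nabla w|^2$. Now sum over the cells $k+Y$.
\end{proof}

Call the data $f,F$ \emph{admissible} if they are bounded, measurable and of bounded support. For such data, Lemma \ref{Poincare} and the Lax--Milgram theorem give a unique $u\in W_0^{1,2}(\omega)$ with
\begin{equation}\label{weak}
\int_\omega\nabla u\cdot\nabla\varphi=\int_\omega(F\varphi-f\cdot\nabla\varphi)\qquad\text{for all }\varphi\in W_0^{1,2}(\omega).
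\end{equation}
We call $u$ the \emph{energy solution}. The choice $\varphi=u$ yields
\begin{equation}\label{energy}
\|\nabla u\|_2\le\|f\|_2+C\sigma\|F\|_2 .
\end{equation}

\begin{thm}\label{thm-u}
For $2\le p<\infty$, the energy solution satisfies
\begin{equation}\label{u-est}
\|u\|_p\le C\sigma\big(\|f\|_p+\sigma\|F\|_p\big).
\end{equation}
\end{thm}

\begin{proof}
The case $p=2$ follows from \eqref{energy} and Lemma \ref{Poincare}. Let $p>2$ and $u\ne0$. For $n\ge1$ set
\[
m=\min(|u|,n),\qquad w=m^{\frac p2-1}u,\qquad I=\|m^{\frac p2-1}\nabla u\|_2,\qquad X=\|w\|_2^{2/p}.
\]
Both $w$ and $\varphi=m^{p-2}u$ are Lipschitz functions of $u$ that vanish at $u=0$, so they lie in $W_0^{1,2}(\omega)$. We have $\|m\|_p\le X<\infty$ and, by Lemma \ref{Poincare},
\begin{equation}\label{XI}
X^{\frac p2}=\|w\|_2\le C\sigma I .
\end{equation}
Also $\nabla\varphi=a\,m^{p-2}\nabla u$ with $1\le a\le p-1$. Insert $\varphi$ in \eqref{weak} and use H\"older's inequality with exponents $p$, $\frac{2p}{p-2}$ and $2$. This gives
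\[
\begin{aligned}
I^2&\le(p-1)\int_\omega|f|\,m^{p-2}|\nabla u|+\int_\omega|F|\,m^{\frac p2-1}|w|\\
&\le CX^{\frac p2-1}\big(\|f\|_p\,I+\|F\|_p\|w\|_2\big)
\le CX^{\frac p2-1}I\,\big(\|f\|_p+\sigma\|F\|_p\big).
\end{aligned}
\]
Divide by $I$ and use \eqref{XI} to obtain $\|m\|_p\le X\le C\sigma(\|f\|_p+\sigma\|F\|_p)$. Finally let $n\to\infty$.
\end{proof}

\section{Gradient estimates in a single cell}\label{sec-cell}

Let $|x|_\infty=\max_j|x_j|$ and $Q_r=\{|x|_\infty<r/2\}$. By \eqref{geom}, $c_0\le1/4$ and
\begin{equation}\label{hole}
B(0,c_0\eta)\subset\eta T\subset\big\{|x|_\infty\le(\tfrac12-c_0)\eta\big\}.
\end{equation}
We work in the cubes $Y'=Q_{1+c_0}$ and $Y''=Q_{1+2c_0}$. The only hole that meets $Y''$ is $\eta T$. Throughout this section $d<p<\infty$, the data $f,F$ are in $L^p(Y'')$, and $u\in W^{1,2}(Y'')\cap L^p(Y'')$ satisfies
\begin{equation}\label{cell}
-\Delta u=F+\dv(f)\quad\text{in }Y''\setminus\eta T,\qquad u=0\quad\text{on }\eta T .
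\end{equation}
We write
\[
E=\|u\|_{L^p(Y'')}+\|f\|_{L^p(Y'')}+\|F\|_{L^p(Y'')}.
\]
The next theorem is essentially the case $p>d$ of \cite[Lemma 6.2]{SW}. What is new is its proof.

\begin{thm}\label{thm-cell}
For every $\eta\in(0,1]$,
\begin{equation}\label{cell-est}
\|\nabla u\|_{L^p(Y)}\le C\sigma^{-1}\Lambda_p\,E .
\end{equation}
\end{thm}

We shall use the following classical result; see \cite{JK}.

\begin{thm}\label{JK}
Let $\Omega\subset\R^d$ be a bounded $C^1$ domain and $1<q<\infty$. For $g\in L^q(\Omega;\R^d)$ and $G\in L^q(\Omega)$, the equation $-\Delta v=G+\dv(g)$ has a unique solution $v\in W_0^{1,q}(\Omega)$, and
\[
\|\nabla v\|_{L^q(\Omega)}\le C(\Omega,q)\big(\|g\|_{L^q(\Omega)}+\|G\|_{L^q(\Omega)}\big).
\]
\end{thm}

Localizing it gives the usual estimate at the scale of the hole.

\begin{lemma}\label{near}
The function $u$ is continuous in a neighborhood of $\eta T$, and
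\begin{equation}\label{near-est}
\|\nabla u\|_{L^p(\eta Y)}\le C\big(\eta^{-1}\|u\|_{L^p(\eta Y')}+\|f\|_{L^p(\eta Y')}+\eta\|F\|_{L^p(\eta Y')}\big).
\end{equation}
\end{lemma}

\begin{proof}
By rescaling it suffices to treat $\eta=1$. Fix a smooth convex domain $U$ with $Y\subset U\subset Y'$, and $\varphi\in C_0^\infty(U)$ equal to $1$ on $Y$. Then $u\varphi\in W_0^{1,2}(U\setminus T)$ and
\[
-\Delta(u\varphi)=\big(F\varphi-f\cdot\nabla\varphi+u\Delta\varphi\big)+\dv\big(f\varphi-2u\nabla\varphi\big)\quad\text{in }U\setminus T .
\]
Theorem \ref{JK} provides a solution in $W_0^{1,p}(U\setminus T)$. As $p>2$, it equals $u\varphi$ by uniqueness in $W_0^{1,2}$. This proves \eqref{near-est}. Continuity follows from Morrey's inequality, since $p>d$.
\end{proof}

The barrier $\psi$ defined in \eqref{psi} is positive and harmonic for $|x|>c_0\eta/2$. We need three elementary properties of it.

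\begin{lemma}\label{barrier}
For $x,y\in\overline{Y'}$ with $|x|,|y|\ge c_0\eta$,
\begin{equation}\label{b1}
|x|^{1-\frac dp}\le C\psi(x),\qquad\text{and}\qquad \psi(y)\le2\psi(x)\ \text{ if }|y|\le2|x| .
\end{equation}
Moreover,
\begin{equation}\label{b2}
1+\big\||x|^{-1}\psi\big\|_{L^p(\{|x|>c_0\eta\})}\le C\sigma^{-1}\Lambda_p .
\end{equation}
\end{lemma}

\begin{proof}
For $d\ge3$, \eqref{b1} is trivial. For $d=2$ we have $|x|<1$ and $\ell:=\ln(2|x|/(c_0\eta))\ge\ln2$. Hence
\[
\ln(2/\eta)\le\ell+\ln(1/|x|)\le\ell\,\big(1+\log_2(1/|x|)\big)\le C\ell\,|x|^{\frac2p-1},
\]
which is the first inequality in \eqref{b1}. The second follows from $\ell+\ln2\le2\ell$.

For \eqref{b2}, substitute $x=\eta z$. The functions $|z|^{-1}$ and $|z|^{-1}\ln(2|z|/c_0)$ are in $L^p(\{|z|>c_0\})$ because $p>d$. So the norm in \eqref{b2} is a constant multiple of $\eta^{\frac dp-1}$ if $d\ge3$, and of $\eta^{\frac2p-1}/\ln(2/\eta)$ if $d=2$. In both cases this quantity equals $\sigma^{-1}\Lambda_p$, and it is bounded below on $0<\eta\le1$.
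\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-cell}]
Extend $f$ and $F$ by zero outside $Y''$. Use Theorem \ref{JK} to solve $-\Delta v=F+\dv(f)$ in the ball $B(0,d)$, which contains $Y''$, and subtract a constant so that $v(0)=0$. By Morrey's inequality,
\begin{equation}\label{v}
\|\nabla v\|_{L^p(Y'')}\le CE\qquad\text{and}\qquad|v(x)|\le CE\,|x|^{1-\frac dp}\quad\text{for }x\in Y''.
\end{equation}
In particular, $|v|\le CE\psi$ on the closure of $Y'\setminus\eta T$, by \eqref{b1}.

The function $h=u-v$ is harmonic in $Y''\setminus\eta T$, and it is continuous up to $\partial(\eta T)$ by Lemma \ref{near}. On $\partial(\eta T)$ we have $|h|=|v|\le CE\psi$. If $x\in\partial Y'$, then $B(x,c_0/2)\subset Y''\setminus\eta T$, and $\psi(x)\ge c$ by \eqref{b1}. The mean value property therefore gives
\[
|h(x)|\le C\|h\|_{L^p(Y'')}\le CE\le CE\psi(x).
\]
Since $\psi$ is harmonic, the maximum principle shows that $|h|\le CE\psi$ in all of $Y'\setminus\eta T$. Thus
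\begin{equation}\label{pointwise}
|h|+|u|\le CE\psi\qquad\text{in }Y'\setminus\eta T .
\end{equation}

If $x\in Y\setminus\eta Y$, the ball $B(x,c_0|x|_\infty)$ lies in $Y'\setminus\eta T$, by \eqref{hole}. On this ball $|h|\le CE\psi(x)$, by \eqref{pointwise} and \eqref{b1}. The interior gradient estimate for harmonic functions gives
\[
|\nabla h(x)|\le CE\,|x|^{-1}\psi(x)\qquad\text{for }x\in Y\setminus\eta Y .
\]
Near the hole, \eqref{pointwise} and the bound $|x|\le C\eta$ give
\[
\eta^{-1}|u(x)|\le CE\,|x|^{-1}\psi(x)\qquad\text{for }x\in\eta Y'\setminus\eta T .
\]
On $Y\setminus\eta Y$ we use the first of these bounds with \eqref{v}, and on $\eta Y$ the second with \eqref{near-est}. The result is
\[
\|\nabla u\|_{L^p(Y)}\le CE\Big(1+\big\||x|^{-1}\psi\big\|_{L^p(\{|x|>c_0\eta\})}\Big),
\]
and \eqref{b2} finishes the proof.
\end{proof}

\section{Lower bounds}\label{sec-low}

One example serves for all four constants in \eqref{ABCD}. Its source term is spread over a cube of side comparable to $\sigma$, and can be written either as $F$ or as $\dv(f)$. The cut-offs in the proof are of the capacitary kind familiar from \cite{CM}. We write $p'=p/(p-1)$.

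\begin{thm}\label{thm-low}
There is $f\in C_0^\infty(\R^d;\R^d)$ such that, with $F=\dv(f)$, the energy solution of $-\Delta u=F$ in $\omega$ is nonzero and satisfies, for every $1<p<\infty$,
\begin{equation}\label{low}
\|u\|_p\ge c\,\sigma\big(\|f\|_p+\sigma\|F\|_p\big),\qquad
\|\nabla u\|_p\ge c\,\Lambda_p\big(\|f\|_p+\sigma\|F\|_p\big).
\end{equation}
\end{thm}

\begin{proof}
Fix $\Phi\in C_0^\infty(Q_3)$ with $\Phi(x)=x_1$ on $Q_1$. For an odd integer $L\ge1$, let
\[
f(x)=L\,\Phi(x/L)\,e_1,\qquad F(x)=\dv f(x)=(\partial_1\Phi)(x/L).
\]
Then $F$ is bounded uniformly in $L$, equals $1$ on $Q_L$, and vanishes outside $Q_{3L}$. Up to null sets, both cubes are unions of cells $k+Y$. We have $\|\nabla F\|_2\le CL^{\frac d2-1}$, and $\|\nabla u\|_2\le C\sigma L^{\frac d2}$ by \eqref{energy}.

Let $\zeta:\R^d\to[0,1]$ be any $\Z^d$-periodic Lipschitz function with $\zeta=0$ on $\eta T$ and $\zeta=1$ on $Y\setminus Q_{1-c_0}$. The latter set has measure at least $c_0$. Taking $\varphi=\zeta F$ in \eqref{weak}, we find
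\[
\begin{aligned}
c_0L^d\le\int_\omega\zeta F^2&=\int_\omega F\,\nabla u\cdot\nabla\zeta+\int_\omega\zeta\,\nabla u\cdot\nabla F\\
&\le CL^{\frac d{p'}}\|\nabla u\|_p\|\nabla\zeta\|_{L^{p'}(Y)}+C_1\sigma L^{d-1},
\end{aligned}
\]
where $C_1$ depends only on $d$ and $c_0$. Let $L$ be the least odd integer with $L\ge2C_1\sigma/c_0$. Then the last term is absorbed by the left side, and $L\le C\sigma$. Hence
\begin{equation}\label{flux}
\|\nabla u\|_p\,\|\nabla\zeta\|_{L^{p'}(Y)}\ge cL^{\frac dp}
\qquad\text{and}\qquad
\|f\|_p+\sigma\|F\|_p\le C\sigma L^{\frac dp}.
\end{equation}

Put $a=\frac12-c_0$ and $b=\frac12(1-c_0)$. In view of \eqref{hole}, we may take $\zeta$ on $Y$ to be the function of $|x|_\infty$ that rises linearly from $0$ at $a\eta$ to $1$ at $b\eta$, and is constant on either side. Then $\|\nabla\zeta\|_{L^{p'}(Y)}\le C\eta^{\frac d{p'}-1}$. So $\|\nabla u\|_p\ge c\,\eta^{1-d+\frac dp}L^{\frac dp}$, which gives the second inequality in \eqref{low}.

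If $d\ge3$, the same $\zeta$ satisfies $\|\nabla\zeta\|_{L^2(Y)}\le C\sigma^{-1}$. If $d=2$, let $\zeta$ instead rise linearly in $\ln|x|_\infty$, from $0$ at $|x|_\infty=a\eta$ to $1$ at $|x|_\infty=b$. Then $\|\nabla\zeta\|_{L^2(Y)}^2=8/\ln(b/(a\eta))\le C\sigma^{-2}$. In both cases, \eqref{flux} with $p=2$ yields
\[
c\,\sigma^2L^d\le\|\nabla u\|_2^2=\int_\omega Fu\le CL^{\frac d{p'}}\|u\|_p .
\]
So $\|u\|_p\ge c\,\sigma^2L^{\frac dp}$, which gives the first inequality in \eqref{low}.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec-proof}

Let $A_p,B_p,C_p,D_p\in[0,\infty]$ be the best constants in \eqref{ABCD} for $\e=1$, among energy solutions with admissible data. They are the $L^p$ operator norms of the maps $f\mapsto\nabla u$, $F\mapsto\nabla u$, $f\mapsto u$ and $F\mapsto u$. If $u$ and $u^*$ are the energy solutions with data $(f,F)$ and $(g,G)$, then
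\[
\int_\omega(Gu-g\cdot\nabla u)=\int_\omega\nabla u\cdot\nabla u^*=\int_\omega(Fu^*-f\cdot\nabla u^*).
\]
It follows, as in \cite[Lemma 4.2]{Shen}, that
\begin{equation}\label{dual}
A_p=A_{p'},\qquad B_p=C_{p'},\qquad D_p=D_{p'} .
\end{equation}
Below, $\approx$ means that the ratio of the two sides lies between $c$ and $C$.

\begin{thm}\label{thm-norms}
We have $A_2=1$ and
\begin{align}
C_p&\approx\sigma, & D_p&\approx\sigma^2 &&\text{for }2\le p<\infty,\label{CD}\\
A_p&\approx\Lambda_p, & B_p&\approx\sigma\Lambda_p &&\text{for }2<p<\infty.\label{AB}
\end{align}
\end{thm}

\begin{proof}
By \eqref{energy}, $A_2\le1$. Equality is seen by taking $u\in C_0^\infty(\omega)$ and $f=-\nabla u$. The function $u$ of Theorem \ref{thm-low} is the energy solution both for the data $(f,0)$ and for the data $(0,F)$. So \eqref{low} gives all four lower bounds. The upper bounds in \eqref{CD} are Theorem \ref{thm-u}.

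For the upper bounds in \eqref{AB}, suppose first that $p>d$. An energy solution is in $L^p$ by Theorem \ref{thm-u}, so Theorem \ref{thm-cell} applies in every cube $k+Y''$. These cubes have bounded overlap. Summing the $p$th powers, and using \eqref{u-est} and $\sigma\ge c$, we obtain
\[
\|\nabla u\|_p\le C\sigma^{-1}\Lambda_p\big(\|u\|_p+\|f\|_p+\|F\|_p\big)\le C\Lambda_p\big(\|f\|_p+\sigma\|F\|_p\big).
\]
Thus $A_p\le C\Lambda_p$ and $B_p\le C\sigma\Lambda_p$ for $p>d$. This settles the case $d=2$.

If $d\ge3$, then $\Lambda_p=\eta^{\frac dp-\frac d2}$, so the same two bounds hold at $p=2$ by \eqref{energy}. The exponent of $\eta$ is affine in $1/p$. As in \cite[Remark 2.5]{RS}, the Riesz--Thorin theorem between the exponents $2$ and $2d$ therefore gives the bounds for $2<p\le d$.
\end{proof}

\begin{proof}[\bf Proofs of Theorems \ref{main1} and \ref{main2}]
Theorem \ref{thm-norms} and \eqref{dual} give $B_2\approx\sigma$ and, for $1<p<2$,
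\[
A_p\approx\Lambda_{p'},\qquad B_p\approx\sigma,\qquad C_p\approx\sigma\Lambda_{p'}=\eta^{1-\frac dp},\qquad D_p\approx\sigma^2 .
\]
By \eqref{sigma}, the orders now found for $A_p,B_p,C_p,D_p$, $1<p<\infty$, are the coefficients in \eqref{m1}--\eqref{m4} with $\e=1$.

In particular, for admissible data the energy solution lies in $W^{1,p}(\R^d)$ for every $1<p<\infty$. It vanishes on the holes, so it belongs to $W_0^{1,p}(\omega)$. Admissible data are dense in $L^p$. Passing to the limit, we get a solution in $W_0^{1,p}(\omega)$ for all data in $L^p$, and it satisfies the same estimates.

To see uniqueness, let $u\in W_0^{1,p}(\omega)$ be harmonic in $\omega$. For admissible $G$, let $u^*\in W_0^{1,p'}(\omega)$ solve $-\Delta u^*=G$. By the density of $C_0^\infty(\omega)$, each of $u$ and $u^*$ may be used as a test function in the equation for the other. Hence $\int_\omega Gu=\int_\omega\nabla u\cdot\nabla u^*=0$, and $u=0$.

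It follows that $A_p,B_p,C_p,D_p$ are also the best constants for general $L^p$ data, which proves sharpness for $\e=1$. Finally, $u$ solves \eqref{DP} if and only if $u(\e\,\cdot)$ solves the problem in $\omega$ with data $\e f(\e\,\cdot)$ and $\e^2F(\e\,\cdot)$. The best constants for general $\e$ are therefore $A_p$, $\e B_p$, $\e C_p$ and $\e^2D_p$.
\end{proof}

\begin{remark}
The holes need not be identical. Replace $T$ in the $k$th cell by a set $T_k$ that satisfies the same assumptions with the same $c_0$, and suppose that the constant in Theorem \ref{JK} for the domains $U\setminus T_k$ is bounded in $k$, for each $q$. Then the proof applies without change, the lower bounds included. For upper bounds in bounded non-periodic domains, see \cite{RS}.
\end{remark}

\end{document}
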